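\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{Forbidden ordinal patterns of tame maps in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A map on an ordered space has a forbidden ordinal pattern if some ordering of consecutive iterates occurs in none of its orbits. Amig\'o and Kennel conjectured that the higher dimensional interval maps met in practice have such patterns. We prove this for every map definable in an o-minimal structure, in particular for every real analytic self map of a compact $q$-dimensional interval. No assumption of expansiveness, continuity, finite entropy or genericity is needed, and at most $(L!)^{1-1/q+o(1)}$ of the $L!$ patterns of length $L$ are allowed. We deduce that, for $q\ge2$, all maps in a Denjoy--Carleman class have forbidden patterns if and only if the class is quasianalytic. We also show that the allowed patterns of an analytic map can grow superexponentially, and that the shortest forbidden pattern of a polynomial map of degree $d$ has length of order $d^q$ in the worst case.
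\end{abstract}

\section{Introduction}

The ordinal pattern of $L$ consecutive points of an orbit is the permutation that sorts them. Bandt, Keller and Pompe \cite{BKP} proved that the number of patterns produced by a piecewise monotone map of a one-dimensional interval grows exponentially with $L$, at a rate equal to the topological entropy. Most long patterns are therefore \emph{forbidden} for such a map, whereas white noise produces all of them. This is the basis of the ordinal tests for determinism \cite{AEK}.

Amig\'o and Kennel \cite{AK} took up the question for $q$-dimensional intervals with the lexicographic order. Their main conclusion is that expansive maps of finite topological entropy have forbidden patterns. They found numerical evidence for the cat and H\'enon maps, and conjectured that forbidden patterns are a general feature of the interval maps encountered in practice. The later work known to us concerns mostly one-dimensional maps \cite{GK,MS}, or ordinal descriptions of the Kolmogorov--Sinai entropy \cite{KS,AKM}, which bound the number of patterns from below. Neither line of work produces forbidden patterns in higher dimensions.

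Our first and main result proves the conjecture for all \emph{tame} maps, meaning those definable in an o-minimal structure. This class contains the analytic maps of compact intervals. It also contains every map given by a finite formula built from arithmetic operations, exponentials, logarithms, analytic functions on compact boxes, and case distinctions. For a tame map in dimension $q$, the number $N(f,L)$ of allowed patterns of length $L$ satisfies
\begin{equation}\label{main}
N(f,L)\le (L!)^{1-1/q+o(1)}\qquad(L\to\infty).
\end{equation}
The order may be the lexicographic one or the one induced by any tame scalar observable.

Next we ask how much regularity is needed. There are $C^\infty$ maps of the square with zero entropy, and expansive $C^\infty$ diffeomorphisms of the torus, without any forbidden pattern. The former disprove Corollary 3 of \cite{AK}, from which the statement on expansive maps is derived there. On the Denjoy--Carleman scale, which runs from analytic to smooth, the dividing line is exactly quasianalyticity.

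Finally we study growth and length. The exponential law of one-dimensional dynamics fails for analytic maps: the exponent in \eqref{main} cannot be replaced by any prescribed sequence tending to $0$. The value $1-1/q$ is optimal under the combinatorial hypothesis used in our proof, although we do not know whether tame maps attain it. For polynomial maps we find the worst-case order of the minimal forbidden length, a quantity singled out in \cite{AK} as hard to determine.

Sect.~2 fixes the notation and recalls the results we use. Sect.~3 proves \eqref{main}. Sect.~4 deals with smoothness, growth and minimal length.

\section{Preliminaries and previous work}

\subsection{Ordinal patterns of maps}

An \emph{ordered system} $(X,\prec,f)$ consists of a set $X$, an irreflexive and transitive relation $\prec$ on $X$, and a map $f:X\to X$. Subsets of $\R^q$ carry the lexicographic order unless stated otherwise, and the two-dimensional torus is identified with $[0,1)^2$. An observable $\varphi:X\to\R$ induces the order $x\prec y\Leftrightarrow\varphi(x)<\varphi(y)$.

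Let $\mathcal S_L$ be the set of permutations of $\{0,\dots,L-1\}$. A point $x$ \emph{defines} the pattern $\pi=\langle\pi_0,\dots,\pi_{L-1}\rangle\in\mathcal S_L$ if
\[
f^{\pi_0}(x)\prec f^{\pi_1}(x)\prec\dots\prec f^{\pi_{L-1}}(x).
\]
In that case $\pi^{-1}(t)$ is the \emph{rank} of $f^t(x)$. A pattern is \emph{allowed} if some point defines it, and \emph{forbidden} otherwise. We write $N(f,L)$ for the number of allowed patterns in $\mathcal S_L$.

Even in dimension one, continuity gives little control of $N(f,L)$. Misiurewicz \cite{Mis} showed that the entropy formula of \cite{BKP} fails for general continuous maps. Maga and Szepessy \cite{MS} showed that, for a generic continuous map preserving Lebesgue measure, the Shannon entropy of the $L$-patterns is $(1-o(1))L\log L$ along a subsequence.

The topological permutation entropy $h^*_{top}(f)$ used in \cite{AK} is not defined through $N(f,L)$. Orbits are first coded by a box partition, and the patterns of the coded orbits are counted, with ties resolved by time. One takes the growth rate as $L\to\infty$, and only then lets the boxes shrink. The derivation of \cite[Corollary 3]{AK} exchanges these two limits, which Example~\ref{counter} shows to be invalid. Below, the number of cells will grow with $L$.

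\subsection{Tame maps}

An \emph{o-minimal structure} on the real field is a collection of subsets of the spaces $\R^n$, called \emph{definable}, with the following properties. It contains the semialgebraic sets. It is closed under Boolean operations, products and coordinate projections. Its subsets of $\R$ are finite unions of points and intervals. A map or a relation is definable if its graph is.

Compositions of definable maps are definable. By cell decomposition, a definable set of dimension $q$ is a finite union of images of definable maps with domains in $\R^q$. Definable functions of one variable are piecewise monotone. See \cite{vdD} for these facts.

\begin{definition}
An ordered system is \emph{tame of dimension $q$} if $X$, $\prec$ and $f$ are definable in a common o-minimal structure and $\dim X=q$.
\end{definition}

There is an o-minimal structure $\R_{\mathrm{an,exp}}$ that defines the exponential function and the restriction to any compact box of any function analytic near that box \cite{DM}. The lexicographic order is definable in every o-minimal structure.

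We need the following bound on Vapnik--Chervonenkis density. It is due to Karpinski and Macintyre, to Wilkie, and to Johnson and Laskowski. We state it in the dual form of \cite[Theorem 1.1]{ADHMS}.

\begin{theorem}[\cite{ADHMS}]\label{vc}
Let $\Phi\subset\R^q\times\R^m$ be definable in an o-minimal structure. There is a constant $C$ such that, for all $n\ge1$ and $b_1,\dots,b_n\in\R^m$, the set $\{i:(y,b_i)\in\Phi\}$ takes at most $Cn^q$ values as $y$ ranges over $\R^q$.
\end{theorem}

\section{Forbidden ordinal patterns}

Theorem~\ref{vc} cannot be applied directly to the first $L$ iterates of $f$, because nothing controls how its constant depends on $L$. We apply it to a fixed number $W$ of iterates, and compare these with many points chosen from the long orbit.

A list $c=(c_1,\dots,c_{k-1})$ of points of $X$, called \emph{thresholds}, assigns to each $x\in X$ the symbol
\[
s_c(x)=|\{i:c_i\prec x\}|\in\{0,\dots,k-1\}
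\]
and the \emph{$W$-word} $\big(s_c(x),s_c(f(x)),\dots,s_c(f^{W-1}(x))\big)$.

\begin{definition}
Let $q\ge1$. An ordered system \emph{has word exponent $q$} if for every $W\ge1$ there is a constant $C_W$ such that, for every $k\ge1$, every list of $k-1$ thresholds gives at most $C_Wk^q$ different $W$-words.
\end{definition}

The constant may depend on $W$ in any way, but the exponent may not.

\begin{lemma}\label{tame}
A tame system of dimension $q\ge1$ has word exponent $q$.
\end{lemma}

\begin{proof}
Fix $W$. Cover $X$ by the images of finitely many definable maps $\psi:Y\to X$ with $Y\subset\R^q$. For each of them the set
\[
\Phi=\bigcup_{t=0}^{W-1}\big\{(y,(t,z)):\ y\in Y,\ z\in X,\ z\prec f^t(\psi(y))\big\}
\]
is definable. The $W$-word of $\psi(y)$ is determined by which of the $W(k-1)$ parameters $b=(t,c_i)$ satisfy $(y,b)\in\Phi$. By Theorem~\ref{vc}, the image of $\psi$ gives at most $C(Wk)^q$ words, with $C$ independent of $k$ and of the thresholds. Sum over the maps $\psi$.
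\end{proof}

The thresholds will vary with the orbit, and so will the set of available words. We count these sets by successive halving. This device comes from Klazar's work on pattern-avoiding permutations \cite{Kl}; see \cite{KM,CK} for its use with multidimensional permutations.

\begin{theorem}\label{count}
If an ordered system has word exponent $q$, then
\[
\limsup_{L\to\infty}\frac{\log N(f,L)}{\log L!}\le1-\frac1q .
\]
\end{theorem}

\begin{proof}
Fix $W$, write $C=C_W\ge1$, and let $L\ge W$. Let $r$ be the largest integer with $2^{rq}\le L$, so that $2^r>L^{1/q}/2$. Given an allowed $\pi\in\mathcal S_L$, put $\rho=\pi^{-1}$ and
\[
a_j(t)=\lfloor 2^j\rho(t)/L\rfloor\qquad(0\le j\le r,\ 0\le t<L).
\]
Let $D_j$ be the set of words
\[
\big(a_j(uW),\dots,a_j(uW+W-1)\big),\qquad 0\le u<\lfloor L/W\rfloor .
\]
We claim that
\begin{equation}\label{dict}
|D_j|\le C2^{jq}.
\end{equation}
Let $x$ define $\pi$. For $1\le i<2^j$, let $c_i$ be the point of rank $\lceil iL/2^j\rceil-1$ among $x,\dots,f^{L-1}(x)$. For $0\le t<L$,
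\[
c_i\prec f^t(x)\iff\rho(t)\ge iL/2^j\iff i\le a_j(t).
\]
Thus $s_c(f^t(x))=a_j(t)$. The elements of $D_j$ are $W$-words for these $2^j-1$ thresholds, which proves \eqref{dict}.

Now let $\pi$ range over all allowed patterns. We recover it in three steps.

\emph{The sets $D_j$.} The set $D_0$ consists of the zero word. Since $a_j(t)=\lfloor a_{j+1}(t)/2\rfloor$, each word of $D_{j+1}$ arises from a word of $D_j$ by appending a binary digit to each symbol. Given $D_j$, the set $D_{j+1}$ is therefore a subset of a known set with at most $2^WC2^{jq}$ elements. As $\sum_{j<r}2^{jq}\le2^{rq}\le L$, there are at most $2^{2^WCL}$ sequences $(D_0,\dots,D_r)$.

\emph{The sequence $a_r$.} Given $D_r$, each of the $\lfloor L/W\rfloor$ complete blocks of $a_r$ has at most $|D_r|\le CL$ possibilities. The remaining symbols, fewer than $W$ in number, have at most $L^W$ possibilities in all.

\emph{The ranks.} Given $a_r(t)$, the integer $\rho(t)$ lies in a known interval of length $L/2^r$. It has at most $L/2^r+1\le3L^{1-1/q}$ possible values.

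Multiplying the three bounds gives
\[
N(f,L)\le 2^{2^WCL}\,(CL)^{L/W}L^W\,\big(3L^{1-1/q}\big)^L .
\]
Since $\log L!\sim L\log L$, the upper limit in the statement is at most $1-1/q+1/W$. Let $W\to\infty$.
\end{proof}

Lemma~\ref{tame} and Theorem~\ref{count} together give our main result.

\begin{theorem}\label{mainthm}
Every tame system of dimension $q\ge1$ satisfies \eqref{main}. In particular it has forbidden patterns of every sufficiently large length, and the proportion of allowed $L$-patterns is at most $(L!)^{-1/q+o(1)}$.
\end{theorem}

The invariant set of interest need not itself be definable, so strange attractors are covered too.

\begin{corollary}\label{analytic}
Let $U\subset\R^q$ be open, let $f:U\to\R^q$ be real analytic, and let $K\subset U$ be compact with $f(K)\subset K$. Order $K$ lexicographically, or by any real analytic observable on $U$. Then $f|_K$ satisfies \eqref{main} and has forbidden patterns.
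\end{corollary}

\begin{proof}
Choose a finite union $X$ of compact boxes with $K\subset X\subset U$. The restrictions to $X$ of $f$ and of the order are definable in $\R_{\mathrm{an,exp}}$. Redefine $f$ to be the identity at the points of $X$ whose images leave $X$. This gives a tame system of dimension $q$ that agrees with $f$ on $K$.
\end{proof}

\begin{example}
The cat, baker, H\'enon and Lozi maps are semialgebraic. The standard map on $[0,1)^2$ is definable in $\R_{\mathrm{an,exp}}$, because reduction modulo $1$ of a bounded function has finitely many branches. All these maps have forbidden patterns, for all parameter values and every observable definable in that structure. So does every autonomous recurrent network with finitely many sigmoid or piecewise linear units. Corollary~\ref{analytic} applies to analytic flows sampled at a fixed time step. For the Lorenz attractor, observed through one coordinate, it gives at most $(L!)^{2/3+o(1)}$ allowed patterns.
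\end{example}

\section{Properties of the forbidden patterns}

We now examine the hypothesis of Theorem~\ref{mainthm}, the growth rate it gives, and the length at which forbidden patterns first appear.

\subsection{Dependence on smoothness}

A \emph{weight} is a sequence $1=M_0\le M_1\le\cdots$ such that $M_j/j!$ is logarithmically convex and $M_{j+1}\le B^{j+1}M_j$ for some $B$. Let $I=[0,1]^q$. The Denjoy--Carleman class $C^M(I)$ consists of the restrictions to $I$ of smooth functions $g$ that satisfy
\[
|\partial^\nu g|\le A^{|\nu|+1}M_{|\nu|}\quad\text{for all }\nu
\]
on a neighbourhood of $I$, for some $A$. The class is quasianalytic exactly when $\sum_jM_j/M_{j+1}=\infty$. For instance, $M_j=j!$ gives the analytic functions, and $M_j=(j!)^s$ with $s>1$ gives a Gevrey class, which is not quasianalytic.

\begin{theorem}\label{quasi}
Let $q\ge2$ and let $M$ be a weight. All maps $f:I\to I$ with components in $C^M(I)$ have forbidden patterns if and only if $\sum_jM_j/M_{j+1}=\infty$.
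\end{theorem}

\begin{proof}
If the series diverges, the functions of $C^M(I)$ are definable in a common o-minimal structure, by the theorem of Rolin, Speissegger and Wilkie \cite{RSW}. Theorem~\ref{mainthm} applies.

Suppose the series converges. We use the standard bump functions of \cite[Theorem 1.3.5]{Ho}. If $\eta_0\ge\eta_1\ge\dots>0$ is summable, there is a smooth $u\ge0$ with integral $1$ and support in $[0,\sum\eta_j]$ such that $|u^{(j)}|\le2^j/(\eta_0\cdots\eta_j)$ for all $j$.

For $\eta>0$ take $\eta_j=\min(\eta,M_{j-1}/M_j)$ for $j\ge1$, and $\eta_0=\eta_1$. This sequence is nonincreasing, and its sum tends to $0$ with $\eta$. All but finitely many terms equal $M_{j-1}/M_j$, so $|u^{(j)}|\le A_\eta2^jM_j$ for some constant $A_\eta$.

Fix $\lambda\in(0,1/2]$. Translating such functions and multiplying them by constants, we obtain for each $i\ge1$ a smooth $b_i\ge0$ with
\[
b_i(\lambda^i)>0,\qquad \operatorname{supp}b_i\subset(\tfrac34\lambda^i,\tfrac54\lambda^i),\qquad |b_i^{(j)}|\le2^{-i}2^jM_j .
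\]
The supports are disjoint. For any $\mu_i\in(0,1]$, the function $G=\sum_i\mu_ib_i$ is smooth and satisfies $|G^{(j)}|\le2^jM_j$, $0\le G\le1/2$ and $G(0)=0$.

Assign disjoint blocks of consecutive indices to all patterns, a block of length $L$ to each $\pi\in\mathcal S_L$. On the block of $\pi$, choose the $\mu_i$ so that the numbers $G(\lambda^i)=\mu_ib_i(\lambda^i)$ are ordered according to $\pi$. Put
\begin{equation}\label{flat}
f(x_1,\dots,x_q)=\big(G(x_2),\lambda x_2,\dots,\lambda x_q\big).
\end{equation}
This is a self map of $I$ with components in $C^M(I)$. Along the orbit of $(G(\lambda^i),\lambda^{i+1},0,\dots,0)$, the first coordinates are $G(\lambda^i),G(\lambda^{i+1}),\dots$. Hence every pattern is allowed.
\end{proof}

\begin{example}\label{counter}
The iterates of \eqref{flat} converge uniformly to the corner $0$, so its topological entropy is zero. For any box partition, all orbits stay in the corner box after a fixed time. There are thus only finitely many coded orbits, and $h^*_{top}(f)=0$ in the sense of \cite{AK}. Yet $N(f,L)=L!$ for all $L$. Continuity and finiteness of $h^*_{top}(f)$ therefore do not imply the existence of forbidden patterns, contrary to \cite[Corollary 3]{AK}.

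Expansiveness does not suffice on the torus either. Let $F(x,y)=(x+y,x+2y)$ be the cat map, and let $v$ be an eigenvector for its eigenvalue $\lambda=(3-\sqrt5)/2$. Construct $G$ for this $\lambda$. Any two smooth embedded arcs in a connected surface are ambient isotopic. So there is a smooth diffeomorphism $h$ of the torus with
\[
h(sv)=\big(\tfrac12+G(s),\tfrac12+s\big)\quad\text{for small }|s|.
\]
The map $hFh^{-1}$ is expansive and has finite entropy. For large $i$, the orbit of $h(\lambda^iv)$ has first coordinates $\frac12+G(\lambda^{i+t})$, $t\ge0$. Every pattern is the pattern of the first entries of infinitely many longer ones, so it occurs for arbitrarily large $i$. Thus $hFh^{-1}$ has no forbidden patterns.
\end{example}

\subsection{Growth with length}

In view of \cite{BKP}, one might expect $N(f,L)$ to grow at most exponentially for analytic maps. The next theorem, with $\varepsilon_L=1/\sqrt{\log L}$, shows that this is false. Its proof uses approximation by conjugation, in the manner of Anosov and Katok \cite{AnKa}. Fast growth of the number of periodic points of analytic maps is a related phenomenon \cite{As}.

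\begin{theorem}\label{fast}
Let $\varepsilon_L>0$ tend to $0$. There are an area-preserving real analytic diffeomorphism of the two-dimensional torus with zero topological entropy, and a real analytic self map of $[-1,1]^3$, each of which satisfies $N(f,L)\ge(L!)^{\varepsilon_L}$ for infinitely many $L$.
\end{theorem}

\begin{proof}
Let $\mathcal G$ be the real Banach space of functions
\[
g(\theta)=\operatorname{Re}\sum_{m\ge1}\gamma_me^{2\pi im\theta},\qquad\|g\|=\sum_{m\ge1}2^m|\gamma_m|<\infty .
\]
For $(\alpha,g)\in\R\times\mathcal G$ write $S_t(\theta)=\sum_{0\le l<t}g(\theta+l\alpha)$. For $K\ge1$, let $\mathcal O_K$ be the set of pairs $(\alpha,g)$ for which there are positive integers $T,n$ such that
\begin{equation}\label{size}
nT\ge K,\qquad n!\ge((nT)!)^{\varepsilon_{nT}},
\end{equation}
and such that for every $\sigma\in\mathcal S_n$ some point $\theta_\sigma$ satisfies
\begin{equation}\label{sums}
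-\tfrac12<S_{\sigma_0T}(\theta_\sigma)<\dots<S_{\sigma_{n-1}T}(\theta_\sigma)<\tfrac12 .
\end{equation}
The set $\mathcal O_K$ is open. We show that it is dense.

It suffices to approximate pairs $(p/T,g_0)$, where $g_0$ is a trigonometric polynomial of mean zero, $T$ is a prime larger than its degree, and $T\nmid p$. Dividing the $m$th Fourier coefficient by $e^{2\pi imp/T}-1$, we find a real trigonometric polynomial $V$ with
\[
g_0(\theta)=V(\theta+p/T)-V(\theta).
\]
Since $\log n!/\log(nT)!\to1/T$, we can fix $n$ satisfying \eqref{size}. Choose $n!$ distinct points $\theta_\sigma\in[0,1/T)$.

By Hermite interpolation, there is a space $E$ of real trigonometric polynomials of period $1/T$, of dimension $n\cdot n!$, on which
\[
J_0Q=\big(Q^{(l)}(\theta_\sigma)/l!\big)_{\sigma\in\mathcal S_n,\ 0\le l<n}
\]
is an isomorphism onto $\R^{n\cdot n!}$. For $\beta>0$, let $J_\beta Q$ be the corresponding list of divided differences $Q[\theta_\sigma,\theta_\sigma+\beta,\dots,\theta_\sigma+l\beta]$. As $\beta\to0$ we have $J_\beta\to J_0$ on $E$. So $J_\beta$ is invertible for small $\beta$, with bounded inverse. Hence there is a unique $Q_\beta\in E$ with
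\begin{equation}\label{interp}
Q_\beta(\theta_\sigma+j\beta)=-V(\theta_\sigma+j\beta)+\beta^n\sigma^{-1}(j)\qquad(\sigma\in\mathcal S_n,\ 0\le j<n).
\end{equation}
The divided differences of order $l<n$ of the right side are $O(1)+O(\beta^{n-l})$. Therefore $Q_\beta$ stays bounded in $E$ as $\beta\to0$.

Put $\alpha_\beta=(p+\beta)/T$, $V_\beta=V+Q_\beta$ and $g_\beta(\theta)=V_\beta(\theta+\alpha_\beta)-V_\beta(\theta)$. Since $Q_\beta$ has period $1/T$,
\[
g_\beta(\theta)=V(\theta+\alpha_\beta)-V(\theta)+Q_\beta(\theta+\beta/T)-Q_\beta(\theta).
\]
These are trigonometric polynomials of mean zero and bounded degree, and their coefficients converge to those of $g_0$. Thus $(\alpha_\beta,g_\beta)\to(p/T,g_0)$. For this pair the sums telescope, and \eqref{interp} gives
\[
S_{jT}(\theta_\sigma)=V_\beta(\theta_\sigma+j\beta)-V_\beta(\theta_\sigma)=\beta^n\big(\sigma^{-1}(j)-\sigma^{-1}(0)\big).
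\]
So \eqref{sums} holds for small $\beta$, and $\mathcal O_K$ is dense.

By Baire's theorem there is a pair $(\alpha,g)\in\bigcap_K\mathcal O_K$ with $\alpha$ irrational. On the torus take
\[
f(y,\theta)=(y+g(\theta),\theta+\alpha)\bmod1 .
\]
This analytic diffeomorphism preserves area. Its entropy is zero because $\|Df^t\|=O(t)$. No orbit repeats a point, so each point $(\frac12,\theta_\sigma)$ defines a pattern of length $nT$. By \eqref{sums}, that pattern orders the times $0,T,\dots,(n-1)T$ according to $\sigma$. Hence $N(f,nT)\ge n!$, and \eqref{size} gives the claim.

For the cube, write its points as $(y,z)$ with $z\in[-1,1]^2\subset\mathbb C$. The function $\tau(z)=\tanh\operatorname{Re}\sum_m\gamma_mz^m$ is real analytic for $|z|<2$. The map
\[
f(y,z)=\left(\frac{y+\tau(z)}{1+y\tau(z)},\ \frac{2e^{2\pi i\alpha}z}{1+|z|^2}\right)
\]
is analytic near the cube and sends the cube into itself. It satisfies
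\[
f^t(0,e^{2\pi i\theta})=\big(\tanh S_t(\theta),e^{2\pi i(\theta+t\alpha)}\big),
\]
so the same count applies.
\end{proof}

The next result shows that Theorem~\ref{count} is sharp. The systems constructed are not tame.

\begin{theorem}\label{sharp}
For every integer $q\ge2$ there is a linearly ordered system with word exponent $q$ such that $\limsup_L\log N(f,L)/\log L!=1-1/q$.
\end{theorem}

\begin{proof}
Write $\Delta w_i=w_{i+1}-w_i$. For $m\ge2$, form a directed graph on $(\Z/m\Z)^q$ with an edge from $(w_0,\dots,w_{q-1})$ to $(w_1,\dots,w_q)$ whenever $\Delta^qw_0\in\{0,1\}$ modulo $m$. The edges are $v\to Av$ and $v\to Av+e$, where $A$ is an automorphism and $e=(0,\dots,0,1)$. All in-degrees and out-degrees equal $2$.

Ignoring directions, every vertex $v$ is connected to $Av$ and to $v+e$, and hence to $v+A^je$ for all $j\ge0$. The vectors $e,Ae,\dots,A^{q-1}e$ generate the group, so the graph is connected. An Euler circuit gives letters $a_t\in\{0,\dots,m-1\}$, indexed by $t\in\Z/L\Z$ with $L=2m^q$. Each block of $q$ letters occurs twice, and each letter occurs $2m^{q-1}$ times.

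Consider all linear orders on $\Z/L\Z$ in which $a_s<a_t$ implies $s\prec t$. For each $m$ and each such order, take a copy of $\Z/L\Z$ with the map $t\mapsto t+1$. Let $X$ consist of all these copies, placed one after another. Different orders give different patterns at $t=0$, so for $L=2m^q$,
\[
N(f,L)\ge\big((2m^{q-1})!\big)^m=(L!)^{1-1/q+o(1)} .
\]
By Theorem~\ref{count}, it remains to check the word exponent. We may assume $W\ge q$. Implied constants below depend only on $W$ and $q$.

Consider a copy containing $\kappa\ge1$ thresholds, and call their letters \emph{marked}. Let $w=(a_t,\dots,a_{t+W-1})$. Each integer $\Delta^qw_i$ has absolute value less than $2^qm$ and is congruent to $0$ or $1$ modulo $m$, so it has $O(1)$ possible values. Thus $w$ lies in one of $O(1)$ translates of the space of real polynomial sequences of degree less than $q$. On each translate, any $q$ entries form a system of affine coordinates. Fix the translate and the set $J$ of positions where $w$ has a marked letter.

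If $|J|\ge q$, there are at most $\kappa^q$ choices of $w$. Each occurs for at most two values of $t$, giving $O(\kappa^q)$ words.

Suppose $|J|=j<q$. Both $a_s$ and $s_c(s)$ are nondecreasing along the order of the copy. So the pair $(a_s,s_c(s))$ takes at most $2\kappa$ values on the points with marked letters. Specify these pairs at the positions in $J$, in at most $(2\kappa)^j$ ways. This confines $w$ to an affine space of dimension $q-j$. The other symbols of the word are determined by the signs of the affine functions $w_i-b$ with $b$ marked. There are at most $W\kappa$ such functions, and they have $O(\kappa^{q-j})$ sign vectors on that space. Again we get $O(\kappa^q)$ words.

Given $k-1$ thresholds in $X$, the copies containing none of them give only constant words, at most $k$ in all. The others give $O(\sum\kappa^q)=O(k^q)$ words.
\end{proof}

\subsection{Minimal length}

Theorem~\ref{mainthm} does not say how long the first forbidden pattern is. For polynomial maps an upper bound follows directly from Warren's theorem \cite{Wa}, in the version that allows zeros \cite{Al}: if $m\ge q$, then $m$ polynomials of degree at most $D$ on $\R^q$ take at most $(8eDm/q)^q$ sign vectors in $\{-,0,+\}^m$. For fixed $q$, the resulting length is optimal up to a constant factor.

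\begin{theorem}\label{length}
\emph{(a)} Let $f$ be a polynomial self map of a subset of $\R^q$, of degree at most $d$, where $d\ge2$. Then $N(f,L)\le(4eL^2d^{L-1})^q$, and $f$ has a forbidden pattern of length $8d^q$.

\emph{(b)} For $d\ge51$ there is a polynomial self map of $[-1,1]^q$ of degree $d$ that allows every pattern of length $L\le(d/(8\pi))^q$.
\end{theorem}

\begin{proof}
(a) Let $L\ge2$. The pattern of $x$ is determined by the signs of the coordinates of $f^s(x)-f^t(x)$, $0\le s<t<L$. These are $qL(L-1)/2$ polynomials of degree at most $d^{L-1}$, which gives the bound on $N(f,L)$.

Now take $L=8d^q\ge2^{q+3}$. The function $L/\log(2eL^2)$ increases for $L\ge2$, and at $2^{q+3}$ it is at least $2^{q+3}/(2q+6)>q$. Therefore
\[
N(f,L)\le(2eL^2)^qd^{qL}<(ed^q)^L<(L/e)^L\le L! .
\]

(b) Let $\delta=8\pi/d\le1/2$ and $P(y)=\frac12T_d(y/2)$, where $T_d$ is the Chebyshev polynomial. The points $2\cos(j\pi/d)$ cut $[-2,2]$ into intervals of length at most $\delta/4$, and $P$ maps each of them onto $[-\frac12,\frac12]$.

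Let $u_0,\dots,u_{L-1}\in[-\frac14,\frac14]$. Starting from $u_{L-1}$ and choosing preimages backwards in time, we obtain an orbit $(y^{(1)}_t)$ of $P$ in $[-\frac12,\frac12]$ with $|u_t-y^{(1)}_t|\le\delta/4$. The rescaled errors $(u_t-y_t^{(1)})/\delta$ lie again in $[-\frac14,\frac14]$, so the step can be repeated. After $q$ steps we have orbits $y^{(1)},\dots,y^{(q)}$ of $P$ with
\begin{equation}\label{shadow}
\Big|u_t-\sum_{i=1}^q\delta^{i-1}y_t^{(i)}\Big|\le\delta^q/4\qquad(0\le t<L).
\end{equation}
Define $f=(f_1,\dots,f_q)$ by $f_i(x)=P(x_i)$ for $i\ge2$ and
\[
f_1(x)=P\Big(x_1-\sum_{i=2}^q\delta^{i-1}x_i\Big)+\sum_{i=2}^q\delta^{i-1}P(x_i).
\]
Since $\sum_{i\ge2}\delta^{i-1}\le1$, this map sends $[-1,1]^q$ into itself. The points
\[
\Big(\sum_{i=1}^q\delta^{i-1}y^{(i)}_t,\ y^{(2)}_t,\dots,y^{(q)}_t\Big),\qquad 0\le t<L,
\]
form an orbit segment of $f$ in the cube. Given $\sigma\in\mathcal S_L$ with $2\le L\le\delta^{-q}$, choose
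\[
u_t=-\frac14+\frac{\sigma^{-1}(t)}{2(L-1)}.
\]
These numbers are more than $\delta^q/2$ apart, so by \eqref{shadow} the orbit defines $\sigma$.
\end{proof}

For example, every quadratic H\'enon map has a forbidden pattern of length $32$.

\section{Conclusion}

Every tame system has forbidden ordinal patterns, and in dimension $q$ it allows at most $(L!)^{1-1/q+o(1)}$ patterns of length $L$ (Theorem~\ref{mainthm}). This establishes the conjecture of Amig\'o and Kennel for a class that contains all analytic maps of compact intervals and the usual models of chaotic dynamics. Smoothness and finite entropy cannot replace tameness. Among Denjoy--Carleman classes, the exact condition is quasianalyticity (Theorem~\ref{quasi}).

The precise growth rate for tame maps remains open. It is at most exponential for polynomial maps (Theorem~\ref{length}), but no bound $(L!)^{\varepsilon_L}$ with $\varepsilon_L\to0$ holds for all analytic maps (Theorem~\ref{fast}). We conjecture that each analytic self map of a compact interval satisfies $\log N(f,L)=o(L\log L)$. By Theorem~\ref{sharp}, a proof would have to use more than the word exponent.

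\begin{thebibliography}{99}

\bibitem{Al} N. Alon, Tools from higher algebra, in: Handbook of Combinatorics, Elsevier, 1995, 1749--1783.

\bibitem{AEK} J.M. Amig\'o, S. Elizalde, M.B. Kennel, Forbidden patterns and shift systems, J. Combin. Theory Ser. A 115 (2008) 485--504.

\bibitem{AK} J.M. Amig\'o, M.B. Kennel, Forbidden ordinal patterns in higher dimensional dynamics, arXiv:0711.1853.

\bibitem{AnKa} D.V. Anosov, A.B. Katok, New examples in smooth ergodic theory. Ergodic diffeomorphisms, Trans. Moscow Math. Soc. 23 (1970) 1--35.

\bibitem{AKM} A. Antoniouk, K. Keller, S. Maksymenko, Kolmogorov--Sinai entropy via separation properties of order-generated $\sigma$-algebras, arXiv:1304.4450.

\bibitem{As} M. Asaoka, Abundance of fast growth of the number of periodic points in 2-dimensional area-preserving dynamics, arXiv:1603.08639.

\bibitem{ADHMS} M. Aschenbrenner, A. Dolich, D. Haskell, D. Macpherson, S. Starchenko, Vapnik--Chervonenkis density in some theories without the independence property, I, Trans. Amer. Math. Soc. 368 (2016) 5889--5949; arXiv:1109.5438.

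\bibitem{BKP} C. Bandt, G. Keller, B. Pompe, Entropy of interval maps via permutations, Nonlinearity 15 (2002) 1595--1602.

\bibitem{CK} J. Cibulka, J. Kyn\v{c}l, Better upper bounds on the F\"uredi--Hajnal limits of permutations, in: Proc. 28th ACM--SIAM Symposium on Discrete Algorithms, 2017.

\bibitem{vdD} L. van den Dries, Tame Topology and O-minimal Structures, Cambridge University Press, 1998.

\bibitem{DM} L. van den Dries, C. Miller, On the real exponential field with restricted analytic functions, Israel J. Math. 85 (1994) 19--56.

\bibitem{GK} T. Gutjahr, K. Keller, Equality of Kolmogorov--Sinai and permutation entropy for one-dimensional maps consisting of countably many monotone parts, arXiv:1807.07881.

\bibitem{Ho} L. H\"ormander, The Analysis of Linear Partial Differential Operators I, 2nd ed., Springer, 1990.

\bibitem{KS} K. Keller, M. Sinn, Kolmogorov--Sinai entropy from the ordinal viewpoint, arXiv:0903.0459.

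\bibitem{Kl} M. Klazar, The F\"uredi--Hajnal conjecture implies the Stanley--Wilf conjecture, in: Formal Power Series and Algebraic Combinatorics, Springer, 2000, 250--255.

\bibitem{KM} M. Klazar, A. Marcus, Extensions of the linear bound in the F\"uredi--Hajnal conjecture, Adv. Appl. Math. 38 (2007) 258--266.

\bibitem{MS} B. Maga, S. Szepessy, The generic behavior of permutation entropy for continuous maps, arXiv:2611.12789.

\bibitem{Mis} M. Misiurewicz, Permutations and topological entropy for interval maps, Nonlinearity 16 (2003) 971--976.

\bibitem{RSW} J.-P. Rolin, P. Speissegger, A.J. Wilkie, Quasianalytic Denjoy--Carleman classes and o-minimality, J. Amer. Math. Soc. 16 (2003) 751--777.

\bibitem{Wa} H.E. Warren, Lower bounds for approximation by nonlinear manifolds, Trans. Amer. Math. Soc. 133 (1968) 167--178.

\end{thebibliography}
\end{document}
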